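\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CK}{C_{\mathrm{Kh}}}
\newcommand{\co}{\,\#\,}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}

\title{Torsion of order $n^k$ in the Khovanov cohomology of connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_n$ be the torus knot $T(n,n+1)$ together with its braid axis. For every $n\geq 3$ we show that a connected sum of $k$ copies of $L_n$ and a trefoil has a direct summand $\Z/n^k\Z$ ($n$ odd) or $\Z/2n^k\Z$ ($n$ even) in its Khovanov cohomology. For odd primes this proves a conjecture of Mukherjee and Sch\"utz. In contrast, connected sums of copies of finitely many knots have torsion of bounded order.
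\end{abstract}

\maketitle

\section{Introduction}

The integral Khovanov cohomology \cite{Kh00} of small links has plenty of $2$-torsion and little torsion of any other order \cite{Sh}. Larger torsion was first found by computer \cite{BN07,MPSWY}, and Mukherjee \cite{Mu} observed that its order can grow under connected sums.

Mukherjee and Sch\"utz \cite{MS} explained this growth for the following links. Let $L_n$ be the closure of the braid $(\sigma_1\cdots\sigma_n)^{n+1}\sigma_1\cdots\sigma_{n-1}$. It consists of the torus knot $T(n,n+1)$ and an unknot. Put
\[
L_n^k=L_n\co\cdots\co L_n\co T(2,3)
\]
with $k$ copies of $L_n$, where the unknot of each copy is joined to the torus knot of the next copy, or to the trefoil. For $p=3,5,7$ they showed that the Khovanov cohomology of $L_p^k$ has direct summands $\Z/p^l\Z$ for $1\leq l\leq k$. The main input is a computer-assisted simplification of the cochain complex of $L_p$. They conjectured the same result for every odd prime \cite[Conj.~1.2]{MS}, and reported evidence that $L_4^k$ has large $2$-power torsion.

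Recently Kegel \cite{Ke} proved that every finitely generated abelian group is a direct summand of the Khovanov cohomology of some link. He credits Liu and Liu with the powers of $2$. His link with a summand $\Z/n\Z$ is the closure of a braid on $2n$ strands, so its diagram for $\Z/p^k\Z$ has size exponential in $k$. His theorems do not concern the links $L_n^k$, whose size is linear in $k$.

We prove the conjecture, and extend it to composite and to even $n$. Define
\[
\begin{array}{llll}
\kappa=1,&h_n=(n+1)^2/2,&q_n=3h_n+1&\text{for $n$ odd},\\[2pt]
\kappa=2,&h_n=n(n+2)/2-2,&q_n=3h_n+5&\text{for $n$ even}.
\end{array}
\]

\begin{theorem}\label{thm:main}
Let $n\geq3$ and $1\leq l\leq k$. Then the Khovanov cohomology of $L_n^k$ contains a direct summand $\Z/\kappa n^l\Z$. More precisely, for $0\leq s\leq l$ it contains a direct summand $(\Z/\kappa n^l\Z)^{\binom ls}$ in bidegree
\[
\bigl(\,lh_n+s+3,\ \ l(q_n-2)+4s+7+(k-l)(n^2+n-1)\,\bigr).
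\]
\end{theorem}

This covers the prime $2$ as well: $L_4^k$ has summands $\Z/2^{2l+1}\Z$, and $L_6^k$ has summands $\Z/2^{l+1}\Z$, for $1\leq l\leq k$. The range of $n$ is optimal, since $L_2^2$ has no $4$-torsion according to \cite{MS}.

The theorem comes from a splitting of the Khovanov complex of $L_n$. Basepoints on the two components make this a complex over $A=\Z[x,y]/\langle x^2,y^2\rangle$. Let $B^\ast(n)$ be the complex
\[
A\{-1\}\xrightarrow{\ \kappa(nx-y)\ }A\{1\}
\]
in homological degrees $0$ and $1$.

\begin{theorem}\label{thm:split}
Let $n\geq3$. With the basepoints of Section \ref{sec:Ln}, and after inverting $n^2-1$, the complex $B^\ast(n)[h_n]\{q_n\}$ is a direct summand of $\CK^\ast(L_n)$ as a complex of $A$-modules.
\end{theorem}

For an odd prime $n$ this proves the refined conjecture \cite[Conj.~4.6]{MS}. For $n=3,5,7$ the shifts are $(8,25)$, $(18,55)$ and $(32,97)$, and only $2$ and $3$ need to be inverted. Both facts agree with the calculations in \cite{MS}. Our proof does not use a computer.

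The closing remark of \cite{MS} suggests that knots should not show this behaviour. We confirm this.

\begin{theorem}\label{thm:knots}
Given finitely many knots, there is a positive integer which annihilates the torsion in the Khovanov cohomology of every connected sum of copies of these knots.
\end{theorem}

We do not settle whether the trefoil in Theorem \ref{thm:main} can be replaced by an arbitrary non-trivial knot.

Section \ref{sec:sum} adapts the algebra of \cite{MS}. In Section \ref{sec:lee} we use Lee's deformation to reduce Theorem \ref{thm:split} to finding one cohomology class and one dual class. We find these in Section \ref{sec:twist}, by an induction over torus links which goes back to Sto\v{s}i\'c \cite{St} and Ren \cite{Ren}. For an even number of strands, Lemma \ref{lem:corner} is known from their work and that of Manolescu and Neithalath \cite{MN}, and the relation $S=0$ in that lemma is also the source of the torsion in \cite{Ke}. We need an odd number of strands too, and give complete proofs.

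\section{Bimodule complexes and connected sums}\label{sec:sum}

Let $R=\Z[X]/\langle X^2\rangle$, with $1$ in degree $1$ and $X$ in degree $-1$. The shifts $[k]$ and $\{k\}$ raise the homological and the quantum degree by $k$. A basepoint on a diagram makes $\CK^\ast(L)$ a complex of free $R$-modules, and
\begin{equation}\label{eq:sum}
\CK^\ast(L\co L')\cong \CK^\ast(L)\otimes_R\CK^\ast(L')
\end{equation}
by \cite[Prop.~3.3]{Kh03}. If a basepoint is moved along its strand through one crossing, its action changes sign up to chain homotopy, see \cite[\S2]{BS}. We regard $R-R$ bimodules as modules over $A=R\otimes R$, with $x=X\otimes1$ and $y=1\otimes X$, and we write
\[
F=nx-y,\qquad G=nx+y.
\]
Note that $FG=0$.

As in \cite{MS}, let $D^\ast(m)$ be the complex $R\{-1\}\xrightarrow{mX}R\{1\}$ in homological degrees $0$ and $1$. Its cohomology is $\Z/m\Z$ in bidegree $(1,0)$. By \cite[Ex.~3.1]{MS},
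\begin{equation}\label{eq:trefoil}
\CK^\ast(T(2,3))\simeq R\{2\}\oplus D^\ast(2)[2]\{7\}
\end{equation}
as $R$-complexes. For odd $n$, $B^\ast(n)$ is the complex $C^\ast(n)$ of \cite{MS}, and the next lemma is a version of \cite[Lem.~2.4]{MS}.

\begin{lemma}\label{lem:tensor}
If $m$ is even, the left $R$-complex $B^\ast(n)\otimes_RD^\ast(m)$ has a direct summand $D^\ast(nm)\{-2\}\oplus D^\ast(nm)[1]\{2\}$.
\end{lemma}

\begin{proof}
The tensor product is the Koszul complex over $A$ of the pair $(\kappa F,my)$. Adding $m/\kappa$ times the first element to the second gives the pair $(\kappa F,nmx)$. So the tensor product is isomorphic to $D^\ast(nm)\otimes_RB^\ast(n)$. Now use the left $R$-bases $1,G$ of $B^0(n)$ and $1,F$ of $B^1(n)$. The coboundary sends $1$ to $\kappa F$ and $G$ to $0$. Hence $G\in B^0(n)$ and $1\in B^1(n)$ span a direct summand $R\{-2\}\oplus R[1]\{2\}$ of the left $R$-complex $B^\ast(n)$.
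\end{proof}

\begin{lemma}\label{lem:drop}
For $k\geq2$, the complex $\CK^\ast(L_n^{k-1})\{n^2+n-1\}$ is a direct summand of $\CK^\ast(L_n^k)$ as a complex of abelian groups.
\end{lemma}

\begin{proof}
By \eqref{eq:sum} it suffices to split off $R\{n^2+n-1\}$ from the right $R$-complex $\CK^\ast(L_n)$. This complex begins in homological degree $0$ with $R^{\otimes(n+1)}\{n^2+2n-1\}$. Let $\zeta$ be the alternating sum of the $n+1$ states in which exactly one circle is labelled $1$. Merging two adjacent circles kills $\zeta$, so $\zeta$ is a cocycle. Also $y\zeta=\pm X^{\otimes(n+1)}$. If $\theta(m)$ denotes the coefficient of $X^{\otimes(n+1)}$ in $m$, then $m\mapsto\theta(ym)+\theta(m)X$ is an $R$-linear cochain map to $R\{n^2+n-1\}$ which sends $\zeta$ to $\pm1$.
\end{proof}

\section{A splitting criterion from Lee's deformation}\label{sec:lee}

Let $(M,d)$ be the Khovanov complex of a diagram with two basepoints, with any grading shift. Lee's deformation \cite{Lee,Kh06} replaces $R$ by $\Z[t][X]/\langle X^2-t\rangle$. It is the complex $M\otimes\Z[t]$ with coboundary $d+t\Phi$, where $\Phi$ has bidegree $(1,4)$. The basepoints act by commuting cochain maps $x+tx'$ and $y+ty'$, each with square $t$.

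Put $F'=nx'-y'$ and $G'=nx'+y'$. Then $(G+tG')(F+tF')=(n^2-1)t$. Comparing coefficients of $t$, we get for $z\in\{x,F,G\}$
\begin{equation}\label{eq:lee}
d\Phi+\Phi d=0,\qquad z\Phi-\Phi z=dz'-z'd,\qquad GF'+G'F=n^2-1.
\end{equation}

The next lemma uses a familiar change of variables, compare \cite{Kh06,MTV}.

\begin{lemma}\label{lem:even}
If $\omega\in M$ is a cocycle, then $\Phi\omega=2v+d\gamma$ for a cocycle $v$ and a cochain $\gamma$.
\end{lemma}

\begin{proof}
Over $\mathbb F_2[s]$, the substitution $X\mapsto X+s$ is an isomorphism from the Frobenius algebra with $X^2=0$ to the one with $X^2=s^2$. Applied to all circles, it gives a map $U=1+s\nu_1+s^2\nu_2+\cdots$ with $(d+s^2\Phi)U=Ud$. The coefficient of $s^2$ shows that $\Phi\equiv d\nu_2+\nu_2d$ modulo $2$. Hence $\Phi\omega=2v+d\gamma$ for some $v$ and $\gamma$. Since $2dv=0$ and $M$ is torsion free, $v$ is a cocycle.
\end{proof}

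\begin{lemma}\label{lem:criterion}
Suppose that $H^{i-1,j-4}(M)=0$, and that there are a cocycle $\omega\in M^{i,j+2}$ and homomorphisms $\varphi\colon M^{i,j}\to\Z$ and $\psi\colon M^{i+1,j+2}\to\Z$ such that $F\omega$ is a coboundary and
\[
\varphi d=0,\qquad\psi d=\kappa\varphi F,\qquad\varphi(x\omega)=1.
\]
Then there are $A$-linear cochain maps
\[
B^\ast(n)[i]\{j+3\}\xrightarrow{\ f\ }M\xrightarrow{\ g\ }B^\ast(n)[i]\{j+3\}
\]
whose composition is multiplication by $n^2-1$.
\end{lemma}

\begin{proof}
Write $F\omega=d\alpha$ with $\alpha\in M^{i-1,j}$, and put $u_0=F'\omega-\Phi\alpha\in M^{i,j+4}$. By \eqref{eq:lee},
\[
du_0=dF'\omega+\Phi F\omega=F\Phi\omega
\]
and
\begin{align*}
Gu_0&=(n^2-1)\omega-G'd\alpha-(\Phi G\alpha+dG'\alpha-G'd\alpha)\\
&=(n^2-1)\omega-\Phi G\alpha-dG'\alpha.
\end{align*}
Now $G\alpha$ is a cocycle, because $GF=0$. So $x\Phi G\alpha$ is cohomologous to $\Phi xG\alpha$. The cocycle $xG\alpha$ lies in bidegree $(i-1,j-4)$, hence is a coboundary, and so is $\Phi xG\alpha$. As $xG=xy$, we conclude that
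\[
\varphi(xyu_0)=n^2-1.
\]

If $\kappa=1$, let $v=\Phi\omega$ and $u=u_0$. If $\kappa=2$, write $\Phi\omega=2v+d\gamma$ as in Lemma \ref{lem:even} and let $u=u_0-F\gamma$. In both cases
\[
dv=0,\qquad du=\kappa Fv,\qquad\varphi(xyu)=n^2-1.
\]
Define $f$ by sending the generators of $B^0(n)$ and $B^1(n)$ to $u$ and $v$.

Extend $\varphi$ and $\psi$ by zero to the other quantum degrees. For any homomorphism $\theta\colon M\to\Z$ the map
\[
\hat\theta(m)=\theta(xym)+\theta(ym)x+\theta(xm)y+\theta(m)xy
\]
from $M$ to $A$ is $A$-linear. We have $\hat\varphi d=0$ and $\hat\psi d=\kappa F\hat\varphi$, so $\hat\varphi$ and $\hat\psi$ define a cochain map $g$. Both $f$ and $g$ preserve the grading. Therefore $gf$ is multiplication by an integer in each of the two homological degrees. These integers agree since $\kappa F\neq0$, and the first of them is $\varphi(xyu)=n^2-1$.
\end{proof}

\section{Exact sequences for the full twist}\label{sec:twist}

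Let $\Delta_N=(\sigma_1\cdots\sigma_{N-1})^N$ be the full twist on $N\geq0$ strands, and let $\lambda_N=\lfloor N^2/2\rfloor$. We read words from bottom to top. The turnback tangle at positions $r,r+1$ is $e_r=\cap_r\cup_r$, a cap followed by a cup.

Let $W$ be a word in crossings, caps and cups with $N$ endpoints at either end. We write $\br W_N$ for the Khovanov complex of the closure of $\Delta_NW$, graded as follows. The vertical smoothing of $\sigma_r^{\pm1}$ contributes the bidegree $(0,0)$, and the smoothing $e_r$ contributes $\pm(1,1)$. Each circle contributes $R$, and the whole complex is shifted by $[-\lambda_N]\{N^2-3\lambda_N\}$. If $W$ is a braid with exponent sum $w$, then
\begin{equation}\label{eq:norm}
\br W_N=\CK^\ast(\widehat{\Delta_NW})[-\lambda_N]\{N-3\lambda_N-w\}.
\end{equation}
Place a basepoint on each of the $N$ strands between $\Delta_N$ and $W$, and denote their actions by $x_1,\ldots,x_N$. Put
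\[
S=\sum_{r=1}^N(-1)^{N-1-r}x_r.
\]

A cup at the top of $W$ can be pulled around the closure and through $\Delta_N$, leaving $\Delta_{N-2}$. If one strand of the cup points downwards and all other strands point upwards, then $2N-2$ crossings of $\Delta_N$ are negative. It follows that this isotopy shifts the unnormalized complex by $[2N-2]\{2N\}$. Since $\lambda_N-\lambda_{N-2}=2N-2$, we obtain
\begin{equation}\label{eq:pull}
\br{W\cup_r}_N\simeq\br{\cup_rW}_{N-2}\{2\},\qquad
\br{\cap_rW}_N\simeq\br{W\cap_r}_{N-2}\{2\}.
\end{equation}
These equivalences come from Reidemeister moves. By the locality results of \cite{BN05}, they commute with saddles and basepoint actions away from the moves.

For $1\leq a\leq N$ let $\beta_a=\sigma_1\cdots\sigma_{a-1}$ and
\[
T_N=\br1_N,\qquad P_N(a)=\br{\beta_a}_N,\qquad Y_N(a)=\br{\sigma_1^{-1}\cdots\sigma_{a-1}^{-1}}_N.
\]
Thus $P_N(1)=Y_N(1)=T_N$. We also set $P_N(0)=T_N\oplus T_N\{2\}$ and $Y_N(0)=T_N\{-2\}\oplus T_N$. For $r<a$, the strand leaving basepoint $r+1$ in $P_N(a)$ reaches basepoint $r$ after $1+2(N-1)$ crossings. Hence
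\begin{equation}\label{eq:slide}
x_{r+1}\simeq-x_r\quad\text{on $P_N(a)$, for $r<a$}.
\end{equation}

Let $2\leq a\leq N$. Replace the last crossing $\sigma_{a-1}^{\pm1}$ by $e_{a-1}$, and pull its cup through the twist. For $a=2$ this leaves a split circle. For $a\geq3$ it turns $\sigma_{a-2}^{\pm1}$ into a curl, which can be removed at the cost of a shift $\{\mp1\}$. In particular $\br{\beta_{a-1}e_{a-1}}_N\simeq P_{N-2}(a-2)\{1\}$, and the skein sequences become
\begin{multline}\label{eq:P}
H^{i-1,j-2}(P_{N-2}(a-2))\to H^{i,j}(P_N(a))\xrightarrow{\pi}H^{i,j}(P_N(a-1))\\
\xrightarrow{\partial}H^{i,j-2}(P_{N-2}(a-2))
\end{multline}
and
\begin{multline}\label{eq:Y}
H^{i,j-2}(Y_{N-2}(a-2))\to H^{i,j}(Y_N(a-1))\to H^{i,j}(Y_N(a))\\
\to H^{i+1,j-2}(Y_{N-2}(a-2)).
\end{multline}
Here $\pi$ is the projection to the vertical smoothing. The map $\partial$ and the first map in \eqref{eq:Y} are induced by saddles.

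Put $\tau_0=T_0$, $\tau_1=T_1$ and $\tau_m=Y_m(m)$ for $m\geq2$. Both $\tau_m$ and $P_{m-1}(m-1)$ are complexes for the knot $T(m-1,m)$, so \eqref{eq:norm} gives
\begin{equation}\label{eq:tau}
\tau_m\simeq P_{m-1}(m-1)[-\varepsilon]\{2m-2-3\varepsilon\},\qquad\varepsilon=2\lfloor m/2\rfloor,\quad m\geq2.
\end{equation}
The cohomology of $\tau_0$ is $\Z$ in bidegree $(0,0)$, and that of $\tau_1$ is $\Z$ in bidegrees $(0,0)$ and $(0,2)$. By \eqref{eq:trefoil}, the cohomology of $\tau_3\simeq\CK^\ast(T(2,3))[-4]\{-7\}$ is
\[
\Z\ \text{ in }(-4,-6),\ (-4,-4),\ (-2,-2),\ (-1,2),\qquad\Z/2\Z\ \text{ in }(-1,0).
\]

Repeated use of the exact sequences breaks each complex into \emph{pieces}. In every bidegree, its cohomology then has a filtration whose quotients are subquotients of the cohomology groups of the pieces. By \eqref{eq:P}, $P_N(a)$ breaks into pieces
\[
T_{N-2s}[s]\{2s+2c\},\qquad0\leq s\leq a/2,\quad c\geq0.
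\]
By \eqref{eq:Y}, $Y_N(a-1)$ breaks into $Y_N(a)$ and $Y_{N-2}(a-2)\{2\}$ for $a\geq3$, while $T_N$ breaks into $Y_N(2)$, $T_{N-2}$ and $T_{N-2}\{2\}$. Induction gives the following, where always $m\equiv N$ modulo $2$.
\begin{itemize}
\item For $a\geq2$, the pieces of $Y_N(a)$ are one copy of $\tau_N$ and copies of $\tau_m\{2c\}$ with $m<N$ and $c\geq1$.
\item The pieces of $T_N$ are copies of $\tau_m\{2c\}$ with $m\leq N$ and $c\geq0$. Each such $\tau_m$ occurs exactly once without a shift.
\end{itemize}

The next lemma is a coarse form of the bounds in \cite[Thm.~2.1]{Ren}.

\begin{lemma}\label{lem:bounds}
Let $m\geq1$. Non-zero cohomology in bidegree $(i,j)$ requires
\[
\begin{array}{lll}
i\leq-m-1,&j-2i\geq2m-2&\text{for }\tau_{2m},\\
i\leq-m,&j-2i\geq2m&\text{for }\tau_{2m+1},\\
i\leq0,&j-2i\geq0&\text{for }T_N,\\
i\leq a/2,&j-2i\geq0&\text{for }P_N(a).
\end{array}
\]
\end{lemma}

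\begin{proof}
We use induction on the number of strands. The third line holds for $N=0,1$. The third line for at most $N$ strands gives the fourth line for $N$ strands, by the list of pieces. This gives the bounds for $\tau_{N+1}$ by \eqref{eq:tau}. The list of pieces of $T_{N+1}$ then gives the third line for $N+1$ strands.
\end{proof}

Define
\[
(i_0,j_0)=(0,0)\ \text{ for $N$ even},\qquad(i_0,j_0)=(-2,-2)\ \text{ for $N$ odd},
\]
and let $\delta_0=j_0-2i_0$. We abbreviate $K_0=H^{i_0,j_0}$ and $K_1=H^{i_0,j_0+2}$. Then
\begin{equation}\label{eq:vanish}
H^{i,j}(P_N(a))=0\qquad\text{if $i\leq i_0$ and $j-2i<\delta_0$}.
\end{equation}
For even $N$ this is part of Lemma \ref{lem:bounds}. For odd $N$, pieces coming from $\tau_1$ lie in homological degrees $i\geq0$, and all other pieces have $j-2i\geq2$.

The following lemma is where we use that the last strand does not take part in $\beta_a$.

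\begin{lemma}\label{lem:onto}
Let $2\leq a\leq N-1$, $i\leq i_0$ and $j-2i=\delta_0$. Then
\[
\partial\colon H^{i,j+2}(P_N(a-1))\to H^{i,j}(P_{N-2}(a-2))
\]
is surjective, even when restricted to the kernel of $x_1$.
\end{lemma}

\begin{proof}
Consider the commutative square of saddle maps
\[
\begin{CD}
\br{\beta_{a-1}e_a}_N@>{\mu}>>\br{\beta_{a-1}e_ae_{a-1}}_N\\
@V{\rho}VV@VV{\rho'}V\\
\br{\beta_{a-1}}_N@>{\partial}>>\br{\beta_{a-1}e_{a-1}}_N.
\end{CD}
\]
In the top row, pull the cap of $e_a$ through the twist. This identifies the upper left corner with $P_{N-2}(a-1)\otimes R\{2\}$, where $R$ belongs to a small circle, and $\mu$ with the map merging that circle into a strand. So $\xi\mapsto\mu(\xi\otimes1)$ is an isomorphism from $H^{i,j}(P_{N-2}(a-1))$ onto the group $H^{i,j+2}$ of the upper right corner. Moreover
\[
x_1\rho(\xi\otimes1)=\rho(x_1\xi\otimes1)=0
\]
by \eqref{eq:vanish}. It therefore suffices to show that $\rho'$ is surjective in this bidegree.

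In the right column, pull the cup of $e_{a-1}$ through the twist. For $a\geq3$, the map $\rho'$ becomes the saddle
\[
\beta_{a-2}\cup_{a-1}\sigma_{a-2}\,e_a\cap_{a-1}\ \longrightarrow\ \beta_{a-2}\cup_{a-1}\sigma_{a-2}\,\cap_{a-1}.
\]
The first tangle is the braid $\beta_{a-1}$ on $N-2$ strands, and the second is $\beta_{a-2}$ with a curl. The equivalence which removes the curl is zero on the turnback smoothing of $\sigma_{a-2}$. On the vertical smoothing it caps off the small circle, and this is the circle that $\rho'$ splits off. Hence $\rho'$ is identified with $\pi\colon P_{N-2}(a-1)\to P_{N-2}(a-2)$. By \eqref{eq:P}, its cokernel in bidegree $(i,j)$ embeds in $H^{i,j-2}(P_{N-4}(a-3))$, which is zero by \eqref{eq:vanish}.

For $a=2$, the map $\rho'$ splits off a circle and is given by $\xi\mapsto\xi\otimes X+x_1\xi\otimes1$. The summand $T_{N-2}\otimes1$ has no cohomology in our bidegree by \eqref{eq:vanish}, so $\rho'$ is again surjective.
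\end{proof}

Let $\Pi\colon P_N(N-1)\to T_N$ be the composition of the projections $\pi$. It commutes with all $x_r$.

\begin{lemma}\label{lem:lift}
Let $N\geq3$.
\begin{enumerate}
\item $\Pi$ is injective on $H^{i,j}$ if $i\leq i_0+1$ and $j-2i=\delta_0$.
\item For every $\xi\in K_1(T_N)$ there is $\omega\in K_1(P_N(N-1))$ with $x_1\Pi\omega=x_1\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the kernel of each $\pi$ is the cokernel of a map $\partial$ with target in bidegree $(i-1,j-2)$. This is zero by Lemma \ref{lem:onto}. For (2), take a class in $K_1(P_N(a-1))$, where $2\leq a\leq N-1$. By Lemma \ref{lem:onto} we can subtract a class killed by $x_1$ so that the difference lies in the kernel of $\partial$. The difference lifts to $K_1(P_N(a))$. Start with $\xi$ and repeat this for $a=2,\ldots,N-1$.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $N_0=0$ for even $N$ and $N_0=3$ for odd $N$, and assume $N\geq N_0+2$.
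\begin{enumerate}
\item $K_0(T_N)\cong\Z$, generated by $x_1w_1$ for some $w_1\in K_1(T_N)$.
\item $S\colon K_1(T_N)\to K_0(T_N)$ is zero.
\item $H^{i_0+1,j_0+2}(T_N)$ is zero for even $N$, and has order at most $2$ for odd $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For odd $N$ we use the following fact, which we deduce from the even case at the end of the proof.
\begin{equation}\label{eq:finite}
H^{-3,-2}(\tau_5)\text{ and }H^{-2,0}(\tau_5)\text{ are finite}.
\end{equation}

(1) We have $K_0(T_0)=\Z$. Since $T_1$ is concentrated in homological degree $0$, \eqref{eq:Y} gives $K_0(T_3)\cong K_0(\tau_3)=\Z$. Now let $N\geq N_0+2$, and assume that $K_0(T_{N-2})\cong\Z$ with generator $z$. For $1\leq r<N$ let $\rho_r$ be the saddle map from $\br{e_r}_N\simeq T_{N-2}\otimes R\{2\}$ to $T_N$. The braids $\Delta_N\sigma_r^{-1}$ and $\Delta_N\sigma_1^{-1}$ are conjugate. So the skein sequence for $\sigma_r^{-1}$, together with \eqref{eq:vanish}, gives the exact sequence
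\[
H^{i_0-1,j_0}(Y_N(2))\to K_0(T_{N-2})\otimes X\xrightarrow{\rho_r}K_0(T_N)\to K_0(Y_N(2)).
\]
We apply Lemma \ref{lem:bounds} to the pieces of $Y_N(2)$. The piece $\tau_N$ has $i\leq-2$ if $N$ is even, and $j-2i\geq4$ if $N$ is odd. The other pieces have $j-2i\geq\delta_0+2$, except for shifts of $\tau_1$, which lie in degree $0\neq i_0$. So the last group is zero.

For even $N$ the first group is zero, as no piece has cohomology in degree $-1$. For odd $N$ its bidegree is $(-3,-2)$. As $\tau_3$ has no cohomology in degree $-3$, only an unshifted $\tau_5$ can contribute, and the group is finite by \eqref{eq:finite}. In both cases $\rho_r(z\otimes X)$ generates $K_0(T_N)\cong\Z$.

Put $w_r=\rho_r(z\otimes1)\in K_1(T_N)$. The basepoints $r$ and $r+1$ lie on the small circle. The other basepoints act on $z$, which they kill by \eqref{eq:vanish}. Therefore
\begin{equation}\label{eq:dots}
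x_rw_r=x_{r+1}w_r=\rho_r(z\otimes X),\qquad x_sw_r=0\ \text{ for }s\neq r,r+1.
\end{equation}
This proves (1).

(2) By \eqref{eq:dots} the classes $w_1,\ldots,w_{N-1}$ are linearly independent and are killed by $S$. As $K_0(T_N)$ is torsion free, it suffices to show that $K_1(T_N)$ has rank at most $N-1$. By Lemma \ref{lem:bounds} and \eqref{eq:finite}, the only pieces of $T_N$ for which $K_1$ has positive rank are the copies of $\tau_{N_0}\{2\}$, and each of these has rank $1$.

Let $c_N$ be the number of such copies, so that $c_{N_0}=0$. We get $c_{N-2}$ of them from $T_{N-2}$, and one from $T_{N-2}\{2\}$. From $Y_N(2)$ we get one for each $a\in\{3,\ldots,N\}$ such that $Y_{N-2}(a-2)$ has an unshifted piece $\tau_{N_0}$. If $N=N_0+2$, this holds for all $N_0$ values of $a$. Otherwise it holds only for $a=3$. Thus $c_{N_0+2}=N_0+1$ and then $c_N=c_{N-2}+2$, so that $c_N=N-1$.

(3) For even $N$ this follows from Lemma \ref{lem:bounds}. For odd $N$ the bidegree is $(-1,0)$, and the only contribution is the $\Z/2\Z$ of the single unshifted piece $\tau_3$.

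It remains to prove \eqref{eq:finite}. By \eqref{eq:tau} the two groups are $H^{1,2}(P_4(4))$ and $H^{2,4}(P_4(4))$. Since $P_2(2)=\CK^\ast(T(2,3))[-2]\{-5\}$, we have $H^{0,0}(P_2(2))=\Z$ and $H^{1,2}(P_2(2))=\Z/2\Z$. Furthermore $H^{2,4}(P_4(3))=0$ by Lemma \ref{lem:bounds}, and $H^{1,2}(P_4(3))$ embeds in $H^{1,2}(T_4)=0$ by Lemma \ref{lem:lift}(1). So \eqref{eq:P} shows that $H^{2,4}(P_4(4))$ is a quotient of $\Z/2\Z$, and that $H^{1,2}(P_4(4))$ is the cokernel of $\partial\colon K_1(P_4(3))\to\Z$.

Suppose that this map is zero. Then the class $\omega$ obtained from $\xi=w_1$ in Lemma \ref{lem:lift}(2) lifts to $P_4(4)$. There $S\simeq4x_1$ by \eqref{eq:slide}, so $S\Pi\omega=4x_1w_1\neq0$. This contradicts (2) for $N=4$. Hence the cokernel is finite.
\end{proof}

\section{The direct summand for $L_n$}\label{sec:Ln}

Let $n\geq3$ and $N=n+1$. The link $L_n$ is the closure of $\Delta_N\beta_n$. We use the basepoints $x=x_n$ on the torus knot and $y=x_N$ on the unknot. With $M=P_N(n)$, formula \eqref{eq:norm} reads
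\begin{equation}\label{eq:Ln}
\CK^\ast(L_n)=M[\lambda_N]\{3\lambda_N-2\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:split}]
We check the hypotheses of Lemma \ref{lem:criterion} for $M$ with $(i,j)=(i_0,j_0)$. The group $H^{i_0-1,j_0-4}(M)$ is zero by \eqref{eq:vanish}. By \eqref{eq:slide} there is a homotopy $\eta$ on $M$ with
\[
F-S=d\eta+\eta d.
\]

Apply Lemma \ref{lem:lift}(2) to $w_1$, and let $\omega$ be a cocycle representing the resulting class. In cohomology we have $\Pi F\omega=S\Pi\omega=0$ by Lemma \ref{lem:corner}(2). So $F\omega$ is a coboundary by Lemma \ref{lem:lift}(1).

The cocycles of $T_N$ form a direct summand of its cochain groups. By Lemma \ref{lem:corner}(1) we can therefore choose $\varphi_0\colon T_N^{i_0,j_0}\to\Z$ which vanishes on coboundaries and takes the value $1$ on the class $x_1w_1$. By Lemma \ref{lem:corner}(2), $\varphi_0S$ vanishes on cocycles. So $\theta(dm)=\varphi_0(Sm)$ defines a homomorphism on the coboundaries of bidegree $(i_0+1,j_0+2)$. By Lemma \ref{lem:corner}(3), $\kappa b$ is a coboundary for every cocycle $b$ of that bidegree. Extend $b\mapsto\theta(\kappa b)$ to a homomorphism $\psi_0$ on all cochains of that bidegree. Then $\psi_0d=\kappa\varphi_0S$.

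Now put $\varphi=\varphi_0\Pi$ and $\psi=\psi_0\Pi+\kappa\varphi\eta$. Then $\varphi d=0$ and
\[
\psi d=\kappa\varphi S+\kappa\varphi\eta d=\kappa\varphi F.
\]
Also $\varphi(x\omega)=\pm\varphi(x_1\omega)=\pm1$ by \eqref{eq:slide}, and we change the sign of $\omega$ if necessary.

Lemma \ref{lem:criterion} now shows that $B^\ast(n)[i_0]\{j_0+3\}$ is a direct summand of $M$ once $n^2-1$ is inverted. By \eqref{eq:Ln}, its shifts in $\CK^\ast(L_n)$ are $\lambda_N+i_0=h_n$ and $3\lambda_N+j_0+1=q_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:drop} we may assume $k=l$. We work over $\Lambda=\Z[1/(n^2-1)]$. By Theorem \ref{thm:split}, \eqref{eq:sum} and \eqref{eq:trefoil}, the complex $\CK^\ast(L_n^l)$ has, up to chain homotopy, the direct summand
\[
B^\ast(n)\otimes_R\cdots\otimes_RB^\ast(n)\otimes_RD^\ast(2)\,[lh_n+2]\{lq_n+7\}
\]
with $l$ factors $B^\ast(n)$. Applying Lemma \ref{lem:tensor} $l$ times, from right to left, we obtain $\binom ls$ copies of
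\[
D^\ast(2n^l)[lh_n+s+2]\{l(q_n-2)+4s+7\}
\]
as a direct summand. Each copy contributes $\Lambda/2n^l\Lambda$ in the stated bidegree. Now $n$ is coprime to $n^2-1$, and $2$ is a unit in $\Lambda$ exactly when $n$ is odd. So this group is $\Z/\kappa n^l\Z$. Finally, the torsion of the cohomology over $\Lambda$ is the part of the integral torsion of order coprime to $n^2-1$, which is a direct summand of the integral cohomology.
\end{proof}

\begin{remark}
The factors need not be equal. For $n_1,\ldots,n_k\geq3$ the same proof applies to $L_{n_1}\co\cdots\co L_{n_k}\co T(2,3)$. It gives a cyclic direct summand whose order is the largest divisor of $2n_1\cdots n_k$ coprime to all the numbers $n_r^2-1$.
\end{remark}

\section{Connected sums of knots}

\begin{proof}[Proof of Theorem \ref{thm:knots}]
Let $K$ be a knot diagram with a basepoint. The states in which the marked circle is labelled $1$ form an $R$-basis of $\CK^\ast(K)$. Let $\bar C$ be their integral span, and write $d=d_0+Xd_1$. Then $\bar H=H(\bar C,d_0)$ is reduced Khovanov cohomology, and there is an exact sequence
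\[
\bar H\xrightarrow{\ \chi\ }\bar H\xrightarrow{\ \iota\ }H_{\mathrm{Kh}}(K)\longrightarrow\bar H
\]
in which $\chi$ is induced by $d_1$. Lee's deformation is free over $\Z[X]$ on the same basis, with coboundary $d_0+Xd_1+X^2d_2+\cdots$. Hence $d_1^2=-(d_0d_2+d_2d_0)$, and $\chi^2=0$. So $V=\bar H/\mathrm{Tors}$ is a complex of free abelian groups with coboundary $\chi$.

Choose $E>0$ which annihilates the torsion of both $\bar H$ and $H(V,\chi)$ for each of the given knots. By \eqref{eq:sum} and the K\"unneth theorem, both $(\bar C,d_0)$ and $(V,\chi)$ take connected sums to tensor products of complexes. The K\"unneth theorem then shows that $E$ annihilates these two torsion groups for every connected sum $K$ of copies of the given knots.

Let $z\in H_{\mathrm{Kh}}(K)$ be a torsion class. Its image in $\bar H$ is torsion, so $Ez=\iota(z')$ for some $z'$. The image of $z'$ in $V/\chi V$ is torsion. As $V$ is torsion free, this image lies in $H(V,\chi)$. Therefore $Ez'\in\chi\bar H+\mathrm{Tors}\,\bar H$, and $E^2z'\in\chi\bar H$. It follows that $E^3z=0$.
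\end{proof}

\end{document}
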